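\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
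\newcommand{\cS}{\mathscr{S}}
\newcommand{\cM}{\mathcal{M}}

\title[Cohomology for centers of braided categories]{Finite generation and growth of cohomology for Drinfeld centers of braided tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a braided finite tensor category in positive characteristic. We prove that polynomial growth of cohomology always passes from $\cC$ to its Drinfeld center. For a finite group scheme $G$ this bounds the growth for the Drinfeld double by $\Kdim\rep(G)+\dim\Lie(G)$, which improves Negron's bound and is sharp. We prove that finite generation also passes to the center when the M\"uger center of $\cC$ is $\rep(G)$, for a large class of $G$. The class contains all groups with solvable identity component, all Frobenius kernels, and all groups satisfying the formality statement behind Negron's theorem on doubles. We show by example that this formality statement can fail.
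\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be algebraically closed of characteristic $p>0$. Following \cite{NP}, we call a finite tensor category $\cC$ \emph{of finite type} when the algebra $H^\ast(\cC)=\Ext^\ast_\cC(\one,\one)$ and all of its modules $\Ext^\ast_\cC(\one,V)$ are finitely generated. We then write $\Kdim\cC$ for the Krull dimension of $H^\ast(\cC)$. Etingof and Ostrik conjecture that every $\cC$ is of finite type \cite{EO}. For any $\cC$ we write $\cx\cC\in[0,\infty]$ for the polynomial growth rate of cohomology (Section \ref{sect:growth}). It equals $\Kdim\cC$ in the finite type case.

For a finite group scheme $G$, the category $\rep(G)$ is of finite type by Friedlander and Suslin \cite{FS}. Building on the case of Frobenius kernels \cite{FN}, Negron's theorem \cite[Theorem 7.1]{N} states that the Drinfeld center $Z(\rep(G))$ is of finite type, with
\begin{equation}\label{eq:negron}
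\Kdim Z(\rep(G))\leq \Kdim\rep(G)+\operatorname{embed.dim}(G).
\end{equation}
The last term is the least dimension of a smooth affine group containing $G$.

We consider both assertions for a general braided category $\cC$. The difficulty lies in the M\"uger center $\cE\subset\cC$, the symmetric subcategory of objects whose double braiding with every object is trivial. Negron and Plavnik treat semisimple $\cE$ in characteristic $0$ \cite{NP}, while \cite{N} concerns the opposite extreme $\cC=\cE=\rep(G)$. Our first result has no hypothesis on $\cE$.

\begin{theoremA}[\ref{thm:growth}]
Let $\cC$ be a braided finite tensor category with M\"uger center $\cE$. There is a finite number $d(\cE)$, depending only on $\cE$, such that
\[
\cx Z(\cC)\leq 2\cx\cC+d(\cE).
\]
For symmetric $\cC$ the factor $2$ can be omitted. One has $d(\rep(G))=\dim\Lie(G)$, so that for every finite group scheme
\begin{equation}\label{eq:new}
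\cx Z(\rep(G))\leq \Kdim\rep(G)+\dim\Lie(G).
\end{equation}
\end{theoremA}

The bound \eqref{eq:new} is never weaker than \eqref{eq:negron}, and it is attained in cases where \eqref{eq:negron} is not (Remark \ref{rem:sharp}). Our second result concerns finite generation. Admissibility is defined in Section \ref{sect:adm}.

\begin{theoremA}[\ref{thm:fg} and Proposition \ref{prop:adm}]
Let $\cC$ be a braided finite tensor category with M\"uger center $\rep(G)$, where $G$ is admissible. Then $Z(\cC)$ is of finite type if and only if $\cC$ is. A finite group scheme $G$ is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] The identity component $G^0$ is solvable.
\item[(b)] $G$ is normal in a smooth affine group, for example a Frobenius kernel.
\item[(c)] $p>\operatorname{embed.dim}(G)$.
\item[(d)] For some embedding into a smooth affine group $\mathbb{G}$, the commutative algebra $k\ot^{\rm L}_{\cO(\mathbb{G}/G)}k$ is $G$-equivariantly formal.
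\end{enumerate}
\end{theoremA}

\begin{corollary}
Let $\cC$ be braided, and let $\cC^\ast$ be its dual with respect to an indecomposable exact module category. Then $\cx\cC^\ast\leq\cx Z(\cC)$ obeys the bounds above. If $\cC$ is of finite type, with M\"uger center $\rep(G)$ for an admissible $G$, then $\cC^\ast$ is of finite type.
\end{corollary}

\begin{proof}
There is a surjective tensor functor $Z(\cC)\simeq Z(\cC^\ast)\to\cC^\ast$ \cite[Section 3]{EO}. Apply the two theorems and Lemma \ref{lem:surj}.
\end{proof}

\begin{remark}
One would like finite generation with no condition on $\cE$. We have not proved this, even for $\cC=\rep(G)$. The argument of \cite{N} rests on \cite[Lemma 3.1]{N}, according to which (d) holds for every embedding. That would make every $G$ admissible, but Section \ref{sect:example} gives a counterexample to the lemma. We therefore use no result from \cite{N}.

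Our second theorem covers every group for which the conclusion of that lemma holds for some embedding. It also covers the group in the counterexample, which is solvable. We know of no $G$ for which finite generation fails. We do not know whether the height one groups of Cartan type are admissible.
\end{remark}

\subsection{Approach via transgression}

A commutative Hopf algebra $K$ in $\cE$ acts on every object of $Z(\cC)$. For $\cE=\rep(G)$ it is $\cO(G)$. The objects with trivial action form a quotient $\cD$ of $\cC\boxtimes\cC^{\rm rev}$, so the problem is to pass from $\cD$ to $Z(\cC)$.

For growth, we show that the internal extension algebra of $K$ is finitely generated. As $\cE$ is arbitrary, we cannot treat $K$ as a complete intersection. Instead we adapt the idea, from the work of F\'elix, Halperin and Thomas on Hopf algebras of finite depth \cite{FHT}, that infinite generation forces a vanishing of $\Tor$.

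For finite generation, we factor $K\to k$ into finite steps and steps which adjoin one divided power variable. At a step of the second kind the $p^r$-th powers of the dual variable transgress, and the ascending chain condition gives a relation among their transgressions. This is the mechanism of Wilkerson's argument \cite{W}. Our version needs no Steenrod operations. The use of equivariant deformations to begin the factorization comes from \cite{FN,N}.

\section{Categorical generalities}

\subsection{Growth}\label{sect:growth}

The \emph{growth rate} of a sequence $a_n\geq 0$ is
\[
\limsup_n\ \log(1+a_0+\dots+a_n)/\log n .
\]
The growth rate of a convolution is at most the sum of the two growth rates. We let $\cx\cC$ be the growth rate of $\sum_S\dim\Ext^n_\cC(\one,S)$, where $S$ runs over the simple objects. By the K\"unneth formula, $\cx(\cC\boxtimes\cC)\leq 2\cx\cC$, and $\cC\boxtimes\cC$ is of finite type when $\cC$ is.

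A tensor functor is \emph{surjective} if every object of its target is a subquotient of an object in its image. Such functors preserve projectives \cite[Theorem 2.5]{EO}.

\begin{lemma}[cf.\ \cite{NP}]\label{lem:surj}
If $\cC\to\cD$ is surjective then $\cx\cD\leq\cx\cC$. If moreover $\cC$ is of finite type, then so is $\cD$.
\end{lemma}

\begin{proof}
The functor is exact and preserves projectives. So for its right adjoint $I$ we have $\Ext^\ast_\cD(\one,M)=\Ext^\ast_\cC(\one,IM)$ as $H^\ast(\cC)$-modules.
\end{proof}

\subsection{The monodromy action}\label{sect:monodromy}

Let $\cC$ be braided with M\"uger center $\cE$. The braiding and its reverse embed two copies $\cC_\pm$ of $\cC$ in $Z(\cC)$. By the definition of the center, each copy is the centralizer of the other, and $\cC_+\cap\cC_-=\cE$. Consider the coends
\[
K=\int^{V\in\cE}V^\ast\ot V,\qquad L=\int^{V\in\cC}V^\ast\ot V .
\]
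Then $K$ is a commutative Hopf algebra in $\cE$. For $\cE=\rep(G)$ it is $\cO(G)$ with the adjoint action. We use the following known facts.
\begin{itemize}
\item $Z(\cC)$ is the tensor category of $L$-modules in $\cC$. The action is obtained by composing the half braiding with the braiding \cite{M}.
\item The Hopf algebra map $K\to L$ is injective \cite{S}.
\item Every tensor subcategory of $Z(\cC)$ is its own double centralizer \cite{S}.
\end{itemize}
The restricted action $K\ot M\to M$ is given by double braidings with objects of $\cE$. Hence it is a morphism in $Z(\cC)$, natural in $M$. For $V$ in $\cE$, the action on $V\ot M$ is through the factor $M$. Let $\cD\subset Z(\cC)$ be the subcategory on which $K$ acts through its counit. It is the centralizer of $\cE$.

\begin{lemma}\label{lem:center}
\begin{enumerate}
\item There is a surjective tensor functor $\cC\boxtimes\cC^{\rm rev}\to\cD$. If $\cC$ is symmetric then $\cD=\cC$.
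\item A projective object of $Z(\cC)$, viewed as a $K$-module in $\cC$, is a summand of a free module $K\ot X$.
\item We have $K=K^0\times K'$ as algebras, where the counit factors through $K^0$ and the augmentation ideal $\mathfrak{m}\subset K^0$ is nilpotent. A simple object $M$ of $Z(\cC)$ either lies in $\cD$ or satisfies $\Ext^\ast(\one,M)=\Ext^\ast(M,\one)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tensor subcategory generated by $\cC_+$ and $\cC_-$ has centralizer $\cE$, and so it equals $\cD$. In the symmetric case $\cC_+=\cC_-$.

(2) Every $K$-module is a quotient of some $K\ot X\subset L\ot X$. Thus restriction from $L$-modules to $K$-modules is a surjective tensor functor, and it preserves projectives.

(3) An algebra in a finite tensor category with no nonzero nilpotent ideal is a finite product of simple algebras \cite{CSZ}. Apply this to $K$ modulo its largest nilpotent ideal. We obtain an ideal $\mathfrak{n}$, comaximal with the augmentation ideal $K^+$, such that $K^+\mathfrak{n}$ is nilpotent. The Chinese remainder theorem gives the decomposition.

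The category $Z(\cC)$ splits accordingly, with $\one$ in the summand on which $K^0$ acts. For simple $M$ in that summand, $\mathfrak{m}M$ is a proper subobject and hence zero.
\end{proof}

\section{Extension algebras of commutative Hopf algebras}

In this section we work with graded objects of $\Ind\cE$ and the Koszul sign rule. Formulas with elements abbreviate equations between morphisms.

Let $\mathsf{B}$ be the normalized bar construction of $K^0$ in $\cE$. Let $\Omega$ be its graded dual, a dg algebra, and put
\[
U=H^\ast(\Omega),\qquad T=H^\ast(\mathsf{B})=\Tor^K(\one,\one).
\]
Since $K$ is commutative, the shuffle product makes $T$ and $U$ dual connected graded Hopf algebras. The comultiplication of $K$ induces an algebra map $U\ot U\to U$ which is the identity on each factor. Hence $U$ is graded commutative.

\subsection{Finite generation}

\begin{lemma}\label{lem:socle}
Let $W$ be a connected graded commutative Hopf algebra which is nonzero in infinitely many degrees. Then no nonzero $I\subset W^n$ satisfies $IW^+=0$.
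\end{lemma}

\begin{proof}
Suppose $IW^+=0$. For $\lambda\in I$ we have $\Delta(\lambda)\Delta(u)=\epsilon(u)\Delta(\lambda)$, and therefore
\[
\Delta(\lambda)(u\ot 1)=\Delta(\lambda)\Delta(u_1)(1\ot Su_2)=\Delta(\lambda)(1\ot Su).
\]
Take $u\in W^m$ with $m>n$. In bidegree $(m,n)$ the left side is $\pm u\ot\lambda$ and the right side is zero. So $W^m\ot I=0$ for all $m>n$, which forces $I=0$.
\end{proof}

\begin{proposition}\label{prop:U}
The algebra $U$ is generated by finitely many of its homogeneous components.
\end{proposition}

\begin{proof}
We first show that $\Tor^U(\one,T)\neq 0$. The dual of the bar resolution is a dg $\Omega$-module $X=(K^0)^\ast\ot\Omega$ quasi-isomorphic to $\one$. Since $\mathfrak{m}$ is nilpotent, $X$ has a finite filtration with subquotients $V\ot\Omega$, for $V$ in $\cE$. So $\one\ot^{\rm L}_\Omega\mathsf{B}$ is computed by $X\ot_\Omega\mathsf{B}$. This is the bar complex of the $K^0$-module $(K^0)^\ast$, and its zeroth homology $(K^0)^\ast/\mathfrak{m}(K^0)^\ast$ is nonzero. The bar filtration on $\one\ot^{\rm L}_\Omega\mathsf{B}$ is exhaustive and bounded below, and its spectral sequence has second page $\Tor^U(\one,T)$. Hence that page is nonzero.

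Suppose now that the proposition is false. Let $U_j$ be the Hopf subalgebra generated by $U^{\leq j}$, and let $W=U/U_j^+U$. Then $W$ is nonzero in infinitely many degrees. Its graded dual $W^\ast$ is a Hopf subalgebra of $T$ on which $U_j$ acts trivially. Put $N=\Tor^{U_j}_s(\one,T)$.

The multiplication $W^\ast\ot T\to T$ and the comultiplication $T\to T\ot T$ commute with the action of $U_j$ on the right-hand factors. So $N$ is a $W^\ast$-module and a $T$-comodule. The coaction corresponds to the natural action of the commutative algebra $U$ on $N$, and $U_j^+$ acts by zero. Hence the coaction lands in $W^\ast\ot N$. As the comultiplication of $T$ is multiplicative, $N$ is a Hopf module over $W^\ast$.

The fundamental theorem of Hopf modules gives $N\cong W^\ast\ot N_0$, with $U$ acting on the first factor. The dual of Lemma \ref{lem:socle} says that $W^+W^\ast=W^\ast$, so $U^+N=N$. The map $N\to\Tor_s^U(\one,T)$ is $U$-linear and its target is killed by $U^+$. It is therefore zero.

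But $\Tor^U_s(\one,T)=\varinjlim_j\Tor_s^{U_j}(\one,T)$. So $\Tor^U(\one,T)=0$, a contradiction.
\end{proof}

\subsection{Polynomial growth}

\begin{definition}
Let $d(\cE)$ be the growth rate of the lengths of the objects $U^n$.
\end{definition}

\begin{proposition}\label{prop:d}
The number $d(\cE)$ is finite, and $d(\rep(G))=\dim\Lie(G)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:U}, $U$ is a finite module over its even part, and the even part is generated by an object $Y$ of $\cE$ lying in positive degrees. So it suffices to bound the length of $\Sym^nY$ by a polynomial.

Let $P$ be a projective generator of $\cE$. The length in question is at most $\dim R_n$, where $R$ is the graded algebra
\[
R=\bigoplus_n\Hom(P,\Sym^nY\ot P).
\]
Elements of $R_n$ lift to $Y^{\ot n}\ot P$, and $Y\ot P$ is a summand of a sum of copies of $P$. Hence $R$ is generated by $R_0$ and $R_1$.

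We show that $R$ satisfies a polynomial identity, by a count in the manner of Regev \cite{R}. Identify $R$ with the convolution algebra $\Hom(Q,\Sym Y)$ of the coalgebra $Q=P\ot P^\ast$. For $\sigma\in S_n$, commutativity of $\Sym Y$ gives
\[
f_{\sigma(1)}\cdots f_{\sigma(n)}=\operatorname{mult}\circ(f_1\ot\cdots\ot f_n)\circ c_\sigma ,
\]
where $c_\sigma\in\Hom(Q,Q^{\ot n})$ is independent of the $f_i$. The dimension of this space is at most exponential in $n$. For large $n$ the $n!$ morphisms $c_\sigma$ are thus linearly dependent, which gives an identity. A finitely generated algebra with a polynomial identity has polynomial growth \cite{B}. So $d(\cE)<\infty$.

For $\cE=\rep(G)$ we have $K^0\cong k[t_1,\dots,t_r]/(t_i^{p^{e_i}})$ as an ordinary algebra, with $r=\dim\Lie(G)$ and all $e_i\geq 1$. Thus $\sum_n\dim(U^n)s^n=(1-s)^{-r}$.
\end{proof}

\section{Principal extensions and transgression}\label{sect:trans}

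\subsection{Linear categories}

Fix a finite group scheme $H$, and let $\cS$ be the derived $\infty$-category of the category $\Rep(H)$ of all representations. In this section an \emph{algebra} is a commutative algebra object of $\cS$ with cohomology in degrees $\leq 0$. Tensor products are derived, and we use the formalism of modules and base change from \cite{L}.

A commutative dg $H$-algebra in degrees $\leq 0$ defines an algebra in this sense. Quasi-isomorphisms define equivalences, and tensor products with semi-free factors may be computed strictly.

Let $K$ be an algebra. A \emph{$K$-linear category} is a presentable stable $\infty$-category $\cB$ with a $t$-structure and a colimit preserving action of $\Mod_K(\cS)$, such that modules in degrees $\leq 0$ preserve $\cB^{\leq 0}$. For a $K$-algebra $A$, the category $\cB_A$ of $A$-modules in $\cB$ is $A$-linear. Its $t$-structure is detected in $\cB$. We write $\Ext_A^\ast$ for graded morphisms in $\cB_A$.

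Fix an augmentation $K\to k$. Fix also a class $\cM$ of objects in the heart of $\cB_k$, stable under tensoring with $\rep(H)$, and a member $\one\in\cM$. Given a factorization $K\to A\to k$, we view these objects in $\cB_A$ by restriction and put
\[
H_A=\Ext_A^\ast(\one,\one).
\]
This ring need not be commutative. We call $A$ \emph{good} if $\Ext_A^\ast(\one,M)$ is a Noetherian graded right $H_A$-module for every $M\in\cM$. In the next two lemmas we are given maps $K\to A\to A'\to k$.

\subsection{Finite steps}

\begin{lemma}\label{lem:finite}
Suppose that $F=k\ot_AA'$ has finite-dimensional total cohomology, with $H^0(F)=k$. If $A'$ is good, then so is $A$.
\end{lemma}

\begin{proof}
Fix $M\in\cM$. For an $F$-module $N$ put $\Psi(N)=\Ext_k^\ast(N\ot_{A'}\one,M)$. This is a cohomological functor with values in right $H_{A'}$-modules. By adjunction,
\[
\Psi(F)=\Ext_A^\ast(\one,M),\qquad \Psi(V)=\Ext_{A'}^\ast(\one,V^\ast\ot M),
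\]
where $V\in\rep(H)$ is an $F$-module through the augmentation. The Postnikov tower builds $F$ from finitely many shifts of such $V$. So $\Psi(F)$ is Noetherian over $H_{A'}$, and hence over $H_A$.
\end{proof}

\subsection{Principal steps}

\begin{definition}
An inclusion $A\subset A'$ of commutative dg $H$-algebras is \emph{principal} if there are
\begin{itemize}
\item an $H$-invariant $A$-linear derivation $\partial$ of $A'$, of even degree $2m>0$, which commutes with the differential, and
\item a basis $e_0=1,e_1,e_2,\dots$ of the graded $A$-module $A'$ with $\partial e_n=e_{n-1}$ for $n\geq 1$.
\end{itemize}
The $e_n$ are not required to be invariant.
\end{definition}

\begin{lemma}\label{lem:principal}
If $A\subset A'$ is principal and $A'$ is good, then $A$ is good.
\end{lemma}

\begin{proof}
\emph{Step 1: the comonad.} Let $\Gamma$ be the divided power Hopf algebra with basis $\gamma_n$ in degree $-2mn$ and trivial $H$-action. Thus
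\[
\gamma_i\gamma_j=\tbinom{i+j}{i}\gamma_{i+j},\qquad \Delta\gamma_n=\sum_{i+j=n}\gamma_i\ot\gamma_j .
\]
By the Leibniz rule, $\delta(v)=\sum_n\partial^n(v)\ot\gamma_n$ makes $A'$ a comodule dg algebra. The kernels of the powers of $\partial$ exhibit $A'$ as semi-free over $A$. The map
\begin{equation}\label{eq:galois}
A'\ot_AA'\to A'\ot\Gamma,\qquad u\ot v\mapsto u\,\delta(v),
\end{equation}
is unitriangular in the bases $e_n$ and $\gamma_n$. So it is an isomorphism of dg $H$-algebras.

For a graded $\Gamma$-module $N$, \eqref{eq:galois} makes $A'\ot N$ an $A$-central $A'$-bimodule. For $X$ in $\cB_{A'}$ put $N\ast X=(A'\ot N)\ot_{A'}X$. Coassociativity of $\delta$ gives
\[
N\ast(N'\ast X)=(N\ot N')\ast X,\qquad k\ast X=X,
\]
where $\Gamma$ acts diagonally on $N\ot N'$. The comonad $A'\ot_A-$ on $\cB_{A'}$ is $\Gamma\ast-$, with comultiplication induced by $\Delta$. Hence
\[
\Ext_A^\ast(X,Y)=\Ext^\ast_{A'}(\Gamma\ast X,Y),
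\]
and the composite $gf$ on the left corresponds to $g\circ(\Gamma\ast f)\circ(\Delta\ast X)$.

\emph{Step 2: symbols.} Let $\Gamma_n$ be the quotient of $\Gamma$ by the span of the $\gamma_j$ with $j>n$. Put $R_n(M)=\Ext^\ast_{A'}(\Gamma_n\ast\one,M)$. The fiber of $\Gamma\ast\one\to\Gamma_n\ast\one$ lies in degrees $\leq-2m(n+1)$. So for $M\in\cM$ the images of the $R_n(M)$ form an exhaustive increasing filtration of $\Ext_A^\ast(\one,M)$.

Restriction to the submodule $k\gamma_n\subset\Gamma_n$ gives an exact sequence
\[
R_{n-1}(M)\to R_n(M)\overset{\sigma}\longrightarrow\Ext^\ast_{A'}(\one,M)\,x^n ,
\]
where $x$ is a central variable of degree $2m$.

The comultiplication induces maps $\Gamma_{n+n'}\to\Gamma_n\ot\Gamma_{n'}$ which send $\gamma_{n+n'}$ to $\gamma_n\ot\gamma_{n'}$. They define products $R_n(M)\ot R_{n'}(\one)\to R_{n+n'}(M)$ which lift composition and satisfy $\sigma(gf)=\sigma(g)\sigma(f)$.

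Let $I(M)\subset\Ext^\ast_{A'}(\one,M)[x]$ be the sum of the images of $\sigma$. Then $I(\one)$ is a subring of $H_{A'}[x]$ containing $H_{A'}$, and $I(M)$ is a right module over it. The exact sequences give compatible surjections
\begin{equation}\label{eq:gr}
I(\one)\to\operatorname{gr}H_A,\qquad I(M)\to\operatorname{gr}\Ext_A^\ast(\one,M).
\end{equation}

\emph{Step 3: a power of $x$ lies in $I(\one)$.} The square of the augmentation ideal of $\Gamma$ is spanned by the $\gamma_j$ for which $j>0$ is not a power of $p$. Hence $\Gamma_{p^r}$ has a quotient module $\bar\Gamma_r$ which fits in an exact sequence
\[
0\to\bigoplus_{i=0}^rk\gamma_{p^i}\to\bar\Gamma_r\to k\to 0 ,
\]
with trivial action on the outer terms. The $i$-th component $k\to\Sigma^{2mp^i+1}k$ of the connecting morphism does not depend on $r$. It induces a natural transformation from the identity of $\cB_{A'}$ to a shift, and so a graded central element $\tau_i\in H_{A'}$.

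As $H_{A'}$ is right Noetherian and the $\tau_i$ are graded central, there is a homogeneous relation $\tau_r=\sum_{i<r}h_i\tau_i$ for some $r$. Thus the morphism
\[
(-h_0,\dots,-h_{r-1},1):\ \bigoplus_{i=0}^r\Sigma^{2mp^i}\one\to\Sigma^{2mp^r}\one
\]
extends to $\bar\Gamma_r\ast\one$. Its pullback to $\Gamma_{p^r}\ast\one$ has symbol $x^{p^r}$.

\emph{Step 4: conclusion.} By the Hilbert basis theorem, $\Ext_{A'}^\ast(\one,M)[x]$ is Noetherian over the subring $H_{A'}[x^{p^r}]\subset I(\one)$. So is its submodule $I(M)$. By \eqref{eq:gr}, $\operatorname{gr}\Ext_A^\ast(\one,M)$ is Noetherian over $\operatorname{gr}H_A$. The filtrations are exhaustive and begin at $0$, so $\Ext_A^\ast(\one,M)$ is Noetherian over $H_A$.
\end{proof}

\subsection{Linearizable algebras}

For $V$ in $\rep(H)$, let $\Lambda_V$ be the exterior algebra on $V$, generated in degree $-1$, with zero differential.

\begin{definition}
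A finite-dimensional commutative augmented $H$-algebra $K$ is \emph{linearizable} if there is a morphism $K\to\Lambda_V$ of augmented algebras in $\cS$ such that $k\ot_K\Lambda_V$ has finite-dimensional total cohomology.
\end{definition}

\begin{proposition}\label{prop:linear}
Suppose that $H/H^0$ is a $p$-group and that $K$ is linearizable. If $k$ is good, then $K$ is good.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite} it suffices to show that $\Lambda_V$ is good. Choose $q=p^h$ such that the $h$-th Frobenius morphism of $H^0$ is trivial. The $q$-th powers form a subrepresentation of $\Sym^q(V^\ast)$ on which $H$ acts through the $p$-group $H/H^0$. So $V^\ast$ has a basis $x_1,\dots,x_d$ such that each $x_j^q$ is invariant modulo the span of $x_{j+1}^q,\dots,x_d^q$.

Consider the Tate resolution of $k$ over $\Lambda_V$. In the dual basis it reads
\[
\mathsf{T}=\Lambda(\eta_1,\dots,\eta_d)\ot k\langle a_1,\dots,a_d\rangle,\qquad a_i^{[n]}\mapsto\eta_ia_i^{[n-1]},
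\]
with the $a_i$ divided power variables of degree $-2$. It is $\operatorname{GL}(V)$-equivariant. The algebra $\Sym(V^\ast)$ acts equivariantly on $\mathsf{T}$ by chain maps, with $x_i$ acting as the $\Lambda_V$-linear derivation $a_i^{[n]}\mapsto a_i^{[n-1]}$. The operators $x_i^q$ are again derivations.

Let $A_j$ be the joint kernel of the $x_i^q$ with $i>j$. It is an $H$-stable dg subalgebra, spanned by the monomials in which $a_i$ has exponent less than $q$ for all $i>j$. We obtain a chain
\[
\Lambda_V\subset A_0\subset A_1\subset\dots\subset A_d=\mathsf{T}\simeq k .
\]
The derivation $\partial=x_j^q$ of $A_j$ is $H$-invariant and $A_{j-1}$-linear. For $0\leq s<q$ we have $a_j^{[qn]}a_j^{[s]}=a_j^{[qn+s]}$, so the elements $e_n=a_j^{[qn]}$ form a basis of $A_j$ over $A_{j-1}$. Thus each inclusion $A_{j-1}\subset A_j$ is principal, and $A_0$ is good by Lemma \ref{lem:principal}.

Finally, $A_0$ is semi-free of finite rank over $\Lambda_V$. So $\Lambda_V$ is good by Lemma \ref{lem:finite}.
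\end{proof}

\section{Admissible group schemes}\label{sect:adm}

\subsection{Definition and a criterion}

For a finite group scheme $G$, let $H\subset G$ be the preimage of a Sylow $p$-subgroup of $G/G^0$.

\begin{definition}\label{def:adm}
We call $G$ \emph{admissible} if there is a chain
\[
1=G_0\subset G_1\subset\dots\subset G_n=G^0
\]
of closed subgroups, normal in $H$, such that each $\cO(G_i/G_{i-1})$ is linearizable for the adjoint action of $H$.
\end{definition}

\begin{lemma}\label{lem:deform}
Let $X\to Y$ be a finite flat equivariant map of smooth affine $H$-schemes. Let $x$ be a fixed point with image $y$, and put $V=\mathfrak{m}_y/\mathfrak{m}_y^2$. If $k\ot^{\rm L}_{\cO(Y)}k\simeq\Lambda_V$ as algebras in $\cS$, then the local ring at $x$ of the fiber $X_y$ is linearizable. Such an equivalence exists if $\mathfrak{m}_y\to V$ splits equivariantly, or if $\dim V<p$.
\end{lemma}

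\begin{proof}
Evaluation at $x$ gives a morphism
\[
\cO(X_y)=\cO(X)\ot^{\rm L}_{\cO(Y)}k\to k\ot^{\rm L}_{\cO(Y)}k .
\]
It inverts the invariant idempotent of the local factor at $x$, and so it factors through that factor. Its base change to $k$ is $k\ot^{\rm L}_{\cO(X)}k$, which has finite-dimensional cohomology because $X$ is smooth. This proves the first claim.

A splitting gives an equivariant map $\Sym V\to\cO(Y)$ which is \'etale at $y$. Hence $k\ot^{\rm L}_{\cO(Y)}k\simeq k\ot^{\rm L}_{\Sym V}k\simeq\Lambda_V$.

If $\dim V<p$, use the normalized bar construction of $\cO(Y)$ with its shuffle product. The Hochschild--Kostant--Rosenberg map
\[
[f_1|\cdots|f_n]\mapsto\tfrac{1}{n!}\,\bar f_1\wedge\cdots\wedge\bar f_n ,
\]
defined to be zero for $n>\dim V$, is an equivariant quasi-isomorphism of commutative dg algebras onto $\Lambda_V$.
\end{proof}

\subsection{Classes of admissible groups}

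\begin{proposition}\label{prop:adm}
The groups in cases {\rm (a)--(d)} of the introduction are admissible.
\end{proposition}

\begin{proof}
For (b)--(d), use the chain $1\subset G^0$ and apply Lemma \ref{lem:deform} to $\mathbb{G}\to\mathbb{G}/G$. Here $H$ acts by conjugation on the source and by translation on the target. In case (b) the action on the target is trivial, so the splitting exists.

For (a), refine the derived series of $G^0$ to a maximal chain of subgroups normal in $H$. A factor $L$ is commutative and connected, and has no proper nontrivial $H$-stable subgroup. Its Frobenius kernel is stable and nontrivial, so $L$ has height one. The image of its Verschiebung is stable, and so it is trivial or all of $L$. Thus $L\cong\alpha_p^r$ or $L\cong\mu_p^r$.

In the first case the primitive elements of $\cO(L)$ form a subrepresentation. They identify $L$ with the Frobenius kernel of a representation $W$, and Lemma \ref{lem:deform} applies to the Frobenius map $W\to W^{(1)}$.

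In the second case $H$ acts on the character group $\mathbb{F}_p^r$ through the $p$-group $H/H^0$. This action is irreducible, so it is trivial and $r=1$. The lemma applies to the $p$-th power map of $\mathbb{G}_m$.
\end{proof}

\subsection{A failure of equivariant formality}\label{sect:example}

The next example is a local relative of the failure of the Hochschild--Kostant--Rosenberg theorem in characteristic $p$ \cite{ABM}. It is not needed for our proofs.

Take $p=2$. Let $\mathbb{U}$ be the Heisenberg group, with product
\[
(y_1,y_2,t)(y_1',y_2',t')=(y_1+y_1',\ y_2+y_2',\ t+t'+y_1y_2').
\]
It has the automorphism $s(y_1,y_2,t)=(y_2,y_1,t+y_1y_2)$ of order $2$. Put
\[
G=\mathbb{U}_{(1)}\rtimes\langle s\rangle\ \subset\ \mathbb{G}=\mathbb{U}\rtimes\langle s\rangle .
\]
The Frobenius map identifies $Z=\cO(\mathbb{G}/G)$ with $k[y_1,y_2,t]$, and $s$ acts on it by the same formula.

\begin{proposition}
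The complex $k\ot^{\rm L}_Zk$ is not formal as a complex of $\langle s\rangle$-representations.
\end{proposition}

\begin{proof}
Let $J=(y_1,y_2,t)$ and $V=J/J^2$. The truncation of $k\ot_Z^{\rm L}k$ to degrees $-2$ and $-1$ is the complex $J\ot_ZJ\to J$. Formality would force the class of
\[
0\to\wedge^2V\to J\ot_ZJ\to J\to V\to 0
\]
to vanish, where $u\wedge v\mapsto u\ot v-v\ot u$. The induced map $V^s\to H^2(\langle s\rangle,\wedge^2V)$ would then be zero.

We evaluate this map on the class of $t$. We have $(1+s)t=y_1y_2$, which lifts to $y_1\ot y_2$. Next, $(1+s)(y_1\ot y_2)$ is the image of $y_1\wedge y_2$. But $(1+s)\wedge^2V$ is spanned by $(y_1+y_2)\wedge t$. So $y_1\wedge y_2$ is nonzero in $H^2$.
\end{proof}

Completing $Z$ at $J$ does not change $k\ot_Z^{\rm L}k$. So the second quasi-isomorphism in \cite[Lemma 3.1(2)]{N} does not exist for this embedding.

\section{Cohomology for Drinfeld centers}

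We return to a braided finite tensor category $\cC$, with $\cE$, $K$ and $\cD$ as in Section \ref{sect:monodromy}.

\begin{theorem}\label{thm:growth}
We have $d(\cE)<\infty$ and
\[
\cx Z(\cC)\leq\cx\cD+d(\cE)\leq 2\cx\cC+d(\cE).
\]
If $\cC$ is symmetric then $\cx Z(\cC)\leq\cx\cC+d(\cC)$. In particular, \eqref{eq:new} holds.
\end{theorem}

\begin{theorem}\label{thm:fg}
Suppose $\cE=\rep(G)$ with $G$ admissible. Then $Z(\cC)$ is of finite type if and only if $\cC$ is. In that case
\[
\Kdim Z(\cC)\leq 2\Kdim\cC+\dim\Lie(G),
\]
and the factor $2$ can be omitted when $\cC=\rep(G)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:growth}}

\begin{proof}
The exact inclusion $\cD\to Z(\cC)$ has the left adjoint $\one\ot_K-$, which therefore preserves projectives. Denote its left derived functors by $L_j$. We obtain a spectral sequence
\[
\Ext^i_\cD(L_jM,\one)\ \Rightarrow\ \Ext^{i+j}_{Z(\cC)}(M,\one).
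\]
By Lemma \ref{lem:center}(3) we need only consider simple $M$ lying in $\cD$. By Lemma \ref{lem:center}(2), the object of $\cC$ underlying $L_jM$ is
\[
\Tor_j^K(\one,M)=(U^j)^\ast\ot M .
\]
So the length of $L_jM$ is at most a constant times the length of $U^j$. This gives
\[
\dim\Ext^n_{Z(\cC)}(M,\one)\leq \text{const}\cdot\sum_{i+j=n}\operatorname{length}(U^j)\sum_S\dim\Ext^i_\cD(S,\one),
\]
where $S$ runs over the simple objects of $\cD$. Duality exchanges the two arguments of $\Ext$, so $\cx Z(\cC)\leq\cx\cD+d(\cE)$. The other claims follow from Lemmas \ref{lem:surj} and \ref{lem:center}(1) and Proposition \ref{prop:d}.
\end{proof}

\begin{remark}\label{rem:sharp}
For commutative $G$ the Drinfeld double is the algebra $\cO(G)\ot kG$, and so \eqref{eq:new} is an equality. Let $G$ be the $p$-torsion of a supersingular elliptic curve. Then $\dim\Lie(G)=1$. As $G$ is connected and self-dual of order $p^2$, it is neither $\alpha_{p^2}$ nor $\mu_{p^2}$. Hence it embeds in no smooth affine group of dimension one, and \eqref{eq:negron} is strict for this group.
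\end{remark}

\subsection{Preliminaries for Theorem \ref{thm:fg}: the linear structure}

Now $K=\cO(G)$. Let $\cB$ be the derived $\infty$-category of $\Ind Z(\cC)$.

\begin{lemma}\label{lem:action}
The category $\cB$ is $K$-linear, with acting group $G$. The heart of $\cB_k$ is $\Ind\cD$, and $\Ext^\ast_k=\Ext^\ast_\cD$ on objects of $\cD$.
\end{lemma}

\begin{proof}
Let $N$ be an equivariant $K$-module, viewed as an object of $\Ind\cE$. For $M$ in $\Ind Z(\cC)$, form $N\ot_KM$ using the monodromy action on $M$. The monodromy action on $N\ot M$ is through $M$, so on the quotient $N\ot_KM$ it agrees with the action through $N$. Hence
\[
N'\ot_K(N\ot_KM)=(N'\ot_KN)\ot_KM,
\]
and we obtain an action on complexes.

Restrict to complexes $N$ which have an exhaustive increasing filtration, split in each degree, with subquotients $K\ot V$ for complexes $V$ of representations. These are closed under $\ot_K$, and the bar resolution functorially replaces any complex by one of them.

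For such $N$ the functor $N\ot_K-$ preserves quasi-isomorphisms, because each $V\ot-$ does. Quasi-isomorphisms between such $N$ are also preserved. To see this, replace $M$ by a semi-projective resolution, and note that $-\ot_KP$ is exact for projective $P$ by Lemma \ref{lem:center}(2). Inverting quasi-isomorphisms gives the $K$-linear structure.

The heart of $\cB_k$ consists of the objects killed by the augmentation ideal, so it is $\Ind\cD$. Let $P$ be projective in $Z(\cC)$. By Lemma \ref{lem:center}(2), the object $\bar P=k\ot^{\rm L}_KP$ lies in $\cD$. For $M$ in $\cD$ and $i>0$ we have
\[
\Ext_k^i(\bar P,M)=\Ext^i_{Z(\cC)}(P,M)=0 .
\]
Every object of $\cD$ is a quotient of some $\bar P$. Dimension shifting now shows that the natural map $\Ext_\cD^\ast\to\Ext_k^\ast$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fg}}

\begin{proof}
The forgetful functor $Z(\cC)\to\cC$ is surjective, which gives one implication by Lemma \ref{lem:surj}. Suppose that $\cC$ is of finite type. Then so is $\cD$, by Lemmas \ref{lem:surj} and \ref{lem:center}(1).

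\emph{Restriction to $H$.} Take $H$ and the $G_i$ as in Definition \ref{def:adm}, and put $Q=\cO(G/H)$. Equivariant $Q$-modules are the same as representations of $H$. So $\cB'=\Mod_Q(\cB)$ is a $K$-linear category with acting group $H$. Let $\cM$ consist of the $Q$-modules in $\cD$, with distinguished object $Q$. By Lemma \ref{lem:action},
\[
\Ext^\ast_{\cB'_k}(Q,M)=\Ext^\ast_\cD(\one,M)\qquad(M\in\cM).
\]
This module is already Noetherian over $H^\ast(\cD)$. Thus $\cO(G_0)=k$ is good for $\cB'$.

\emph{Induction along the chain.} Suppose $\cO(G_{i-1})$ is good. Put $K_i=\cO(G_i/G_{i-1})$, and regard $\cB'_{\cO(G_i)}$ as a $K_i$-linear category. Since $\cO(G_i)$ is flat over $K_i$,
\[
\cO(G_i)\ot^{\rm L}_{K_i}k=\cO(G_{i-1}).
\]
So the category of $k$-modules in this $K_i$-linear category is $\cB'_{\cO(G_{i-1})}$. Proposition \ref{prop:linear}, applied to $K_i$, shows that $\cO(G_i)$ is good.

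By induction $\cO(G^0)$ is good. It is the direct factor of $K$ through which the augmentation factors, so $K$ is good as well. In particular, for $M$ in $\cD$, the module
\[
X'=\Ext^\ast_{Z(\cC)}(\one,Q\ot M)\quad\text{is Noetherian over}\quad R'=\Ext^\ast_{Z(\cC)}(\one,Q).
\]

\emph{Return to $G$.} Put $X=\Ext^\ast_{Z(\cC)}(\one,M)$ and $R=H^\ast(Z(\cC))$. The finite set $G/H$ has order prime to $p$, so averaging splits the unit $\one\to Q$. It induces retractions $\rho:X'\to X$ and $\rho:R'\to R$ with $\rho(xh)=x\rho(h)$ for $x\in X$ and $h\in R'$. Hence every $R$-submodule $N\subset X$ is recovered as $\rho(NR')$. The ascending chain condition therefore passes from $X'$ to $X$.

By Lemma \ref{lem:center}(3), simple objects outside $\cD$ have no cohomology. So $\Ext^\ast_{Z(\cC)}(\one,M)$ is Noetherian over $R$ for all simple $M$, and then for all $M$ by induction on length. Taking $M=\one$, we see that the connected graded algebra $R$ is Noetherian, and hence finitely generated. So $Z(\cC)$ is of finite type. The bounds on its Krull dimension are those of Theorem \ref{thm:growth}.
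\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} B.~Antieau, B.~Bhatt and A.~Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, arXiv:1909.11437.

\bibitem{B} A.~Berele, \emph{Homogeneous polynomial identities}, Israel J. Math. 42 (1982).

\bibitem{CSZ} K.~Coulembier, M.~Stroi\'nski and T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Elliptic Hopf algebras}, J. London Math. Soc. (2) 43 (1991).

\bibitem{FN} E.~M.~Friedlander and C.~Negron, \emph{Cohomology for Drinfeld doubles of some infinitesimal group schemes}, Algebra Number Theory 12 (2018).

\bibitem{FS} E.~M.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

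\bibitem{L} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{M} S.~Majid, \emph{Braided groups}, J. Pure Appl. Algebra 86 (1993).

\bibitem{N} C.~Negron, \emph{Finite generation of cohomology for Drinfeld doubles of finite group schemes}, arXiv:2005.14106.

\bibitem{NP} C.~Negron and J.~Y.~Plavnik, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, arXiv:1807.08854.

\bibitem{R} A.~Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. 11 (1972).

\bibitem{S} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).

\bibitem{W} C.~Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. 264 (1981).

\end{thebibliography}

\end{document}
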